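\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypS}{Hypothesis $(\mathcal H_{s})$}
\newtheorem*{hypF}{Hypothesis $(\mathcal H_{f})$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sy}{\mathsf y}
\newcommand{\pd}{\mathsf p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\us}{{\underline s}}

\title{A multilevel method of optimal complexity for strongly oscillating stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

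\begin{document}
\maketitle

\begin{abstract}
We construct an algorithm for the pathwise approximation of the effective equation of a slow--fast SDE, whose coefficients are ergodic averages over the fast variables. It reaches strong error $\Delta$ at expected cost $O(\Delta^{-2})$, and its normalized error converges in law. The extrapolated decreasing step method of Garc\'ia Trillos costs $O(\Delta^{-9/2})$, or $O(\Delta^{-5/2})$ when the effective equation is an ODE. We need no contractivity, and no regularity in the fast variable except H\"older continuity of the fast diffusion matrix. We prove that the exponent $2$ is optimal. We also prove that if H\"older continuity is weakened to uniform continuity, then no algorithm has any guaranteed rate.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60H35; secondary 65C30, 65C05.\\
\emph{Key words.} Multi-scale system, ergodic average, multilevel Monte Carlo, parametrix, limit distribution, complexity.

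\section{Introduction}

Let $X^\varepsilon\in\R^{d_x}$ and $Y^\varepsilon\in\R^{d_y}$ solve the coupled equations
\begin{equation}\label{system}
\begin{cases}
dX^\varepsilon_t=f(X^\varepsilon_t,Y^\varepsilon_t)\,dt+g(X^\varepsilon_t,Y^\varepsilon_t)\,dW_t,\\[2pt]
dY^\varepsilon_t=\varepsilon^{-1}b(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\varepsilon^{-1/2}\sigma(X^\varepsilon_t,Y^\varepsilon_t)\,d\tilde W_t,
\end{cases}
\end{equation}
with independent Brownian motions $W$ and $\tilde W$. Put $a=\sigma\sigma^*$, $h=gg^*$ and $A:B=\operatorname{tr}(A^*B)$. When the slow variable is held at $x$, the fast one is, in its own time scale, a diffusion with generator
\[
\cL^x=\tfrac12a(x,y):D^2_y+b(x,y)\cdot D_y .
\]
Denote its invariant law by $\mu^x$. Under the conditions of Pardoux and Veretennikov (2003), the limit in law of $X^\varepsilon$ as $\varepsilon\to0$ solves the \emph{effective equation}
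\begin{equation}\label{effective}
X_t=x_0+\int_0^tF(X_s)\,ds+\int_0^tG(X_s)\,dW_s,\qquad 0\le t\le T,
\end{equation}
where $F(x)=\int f(x,y)\mu^x(dy)$, $H(x)=\int h(x,y)\mu^x(dy)$, and $G$ is the Cholesky factor of $H$. We ask how many operations are needed to approximate the path of \eqref{effective} with error $\Delta$ from point values of $a,b,f,h$.

The usual method couples a solver for \eqref{effective} with a simulation of the fast process at each step. It goes back to Vanden-Eijnden (2003) and E, Liu and Vanden-Eijnden (2005). Recent versions, in which only the drift is averaged, appear in Cui, Li and Mao (2023) and He et al.\ (2026). Melis and Samaey (2016) add control variates, and Abdulle, Pavliotis and Vaes (2017) give a spectral alternative for fast variables of low dimension.

The work closest to ours is Garc\'ia Trillos (2015), which treats \eqref{effective} with both coefficients averaged. Its MsDS algorithm uses the decreasing step estimator of Lamberton and Pag\`es (2002), and comes with a strong rate and a limit law for the error. It costs $O(\Delta^{-5})$, and its extrapolated version EMsDS costs $O(\Delta^{-9/2})$. For $g\equiv0$ the costs are $O(\Delta^{-3})$ and $O(\Delta^{-5/2})$.

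Better bounds are known for simpler tasks. A \emph{single} ergodic average of a smooth diffusion can be computed at cost $\Delta^{-2}$ up to logarithms: see Pag\`es and Panloup (2018) under confluence assumptions, and Fang and Giles (2019) without contractivity. Beck et al.\ (2021) solve at cost $O(\Delta^{-2-\delta})$ an ODE whose drift is an expectation under a fixed law that can be sampled. However, a better Monte Carlo estimator at each step cannot be expected to bring the cost for \eqref{effective} below $\Delta^{-4}$. There are $\Delta^{-2}$ steps, and by the It\^o isometry the errors in $G$ do not cancel from one step to the next.

We obtain the cost $O(\Delta^{-2})$ with a \emph{Multi-scale Multilevel (MsML)} algorithm. It estimates the coefficients as functions of $x$, by the multilevel interpolation of Heinrich (2001). As in the tabulation method of Pope (1997), a value is computed only when the trajectory needs it. A diffusion visits $O(\delta^{-2})$ cells of side $\delta$ in any dimension, while the interpolation corrections at that scale have variance $O(\delta^{2+c})$ for some $c>0$. The coarse levels therefore dominate the cost.

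The main difficulty is to estimate the ergodic averages almost without bias, and smoothly in $x$, when the fast process is rough and mixes only polynomially. A change of space and time first makes its coefficients bounded. We then estimate its transition density by a randomized parametrix series, as in Bally and Kohatsu-Higa (2015) and Andersson and Kohatsu-Higa (2017). Blanchet, Jin and Liu (2026) use such a series, with Gaussian bridges, for exact simulation on a finite horizon with $C^1_b$ coefficients. The weights of the series have both signs, and their products may grow exponentially in time. We prevent this by averaging them on a stochastic mesh (Broadie and Glasserman, 2004) and removing a regeneration term (Nummelin, 1984). The resulting random matrices inherit a Lyapunov inequality from the diffusion.

Two lower bounds complete the result. The order $\Delta^{-2}$ cannot be improved, even for $g\equiv0$. Also, the one assumption that we add to those of Garc\'ia Trillos (2015), H\"older continuity of $a$ in $y$, cannot simply be dropped.

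\subsection{Outline of the paper}
Section~\ref{sec:algo} defines the algorithm and states the hypotheses and main results. Section~\ref{sec:prelim} collects the estimates on the fast process. Strong convergence and the limit distribution are proved in Section~\ref{sec:conv}, and the upper and lower bounds on the cost in Section~\ref{sec:eff}. The Appendix proves a perturbation lemma.

\section{The MsML algorithm}\label{sec:algo}

We write $\jb y=(1+|y|^2)^{1/2}$, and $\varphi_A$ for the centered Gaussian density with covariance $A$. The algorithm uses the constants $\alpha,m,\lambda_\pm$ of the hypotheses below, and two constants $C_0,C_1$ fixed in Propositions~\ref{parametrix} and~\ref{regen}. The random numbers that it draws are independent of $W$, and their law does not depend on $x$.

\paragraph{Change of variables.}
For $z\in\R^{d_y}$ put
\[
\gamma=\frac{\alpha}{6m},\qquad \rho(z)=\jb z^{\gamma-1},\qquad \sy(z)=\rho(z)z,\qquad J(z)=I+\frac{(1-\gamma)zz^*}{1+\gamma|z|^2}.
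\]
With $a,b,f,h$ evaluated at $(x,\sy(z))$, define
\begin{equation}\label{transf}
\tilde a(x,z)=JaJ,\qquad \tilde b(x,z)=\rho Jb-\frac1{2\rho}J(\tilde a:D^2\sy),\qquad \psi(x,z)=\rho^2\,(1,f,h).
\end{equation}
Here $\tilde a:D^2\sy$ is the vector with entries $\tilde a:D^2\sy^i$.

\paragraph{Density estimator.}
Let $\bar\lambda=2\lambda_+/\gamma^2$ and $\bar\varphi_t=\varphi_{\bar\lambda tI}$. Omitting $x$ from the notation, set
\[
\pd^0_t(z,z')=\varphi_{t\tilde a(z')}(z'-z),\qquad
\theta_t(z,z')=\Big[\tfrac12\big(\tilde a(z)-\tilde a(z')\big):D_z^2+\tilde b(z)\cdot D_z\Big]\pd^0_t(z,z').
\]
Draw independent $s_1,s_2,\dots$ in $(0,2)$ with tail function $\bar\pi(s)=1-(s/2)^{\alpha/2}$ and density $\pi$. Let $k\ge0$ be the largest index with $s_1+\dots+s_k<1$, and put $s_0=1-s_1-\dots-s_k$. Sample a Brownian bridge with variance parameter $\bar\lambda$ from $z_0=z$ at time $0$ to $z_{k+1}=z'$ at time $1$. Let $z_i$ be its position at time $s_0+\dots+s_{i-1}$. The estimator is
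\begin{equation}\label{phat}
\hat\pd(x;z,z')=\bar\varphi_1(z'-z)\,
\frac{\pd^0_{s_0}(z_0,z_1)}{\bar\pi(s_0)\bar\varphi_{s_0}(z_1-z_0)}
\prod_{i=1}^k\frac{\theta_{s_i}(z_i,z_{i+1})}{\pi(s_i)\bar\varphi_{s_i}(z_{i+1}-z_i)} .
\end{equation}
The same times and the same bridge serve for every $x$.

\paragraph{Mesh estimator.}
Let $\cD_R=[-R,R]^{d_y}$, let $\nu$ be the uniform density on $\cD_1$, and let $\eta(z)=e^{-C_0\jb z^2}$. For $R\in\{1,2,4,\dots\}$, a \emph{mesh of size $R$} has layers $0\le k<R^3$, each with $M=R^{4d_y+16}$ points $z^k_1,\dots,z^k_M$. All points are independent, uniform on $\cD_1$ for $k=0$ and on $\cD_R$ for $k\ge1$. For $k\ge1$ define the matrix
\[
A_k(i,j)=\frac{(2R)^{d_y}}{M}\Big(\bar\pd_{k,i,j}(x)-\eta(z_i^{k-1})\nu(z_j^k)\Big),
\]
where $\bar\pd_{k,i,j}$ is the mean of $M$ copies of $\hat\pd(\cdot\,;z^{k-1}_i,z^k_j)$, each with fresh random numbers. For an integer $R'\in\{R,R/2\}$, let $\Pi_k$ be the diagonal matrix with entries $\mathbf 1_{\cD_{R'}}(z^k_j)$, and set
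\begin{equation}\label{Xi}
\Xi_{R,R'}(x)=\frac1M\sum_{0\le k<R'^3}\ \sum_{i,j=1}^M(A_1\Pi_1\cdots A_k\Pi_k)(i,j)\,\psi(x,z^k_j).
\end{equation}
The empty product is the identity matrix.

\paragraph{Multilevel field.}
Given a budget $N\ge1$, put
\[
\delta_\ell=\frac{2^{-\ell}}{2d_x},\qquad R_\ell=2^{\lfloor\alpha\ell/(24d_y+102)\rfloor},\qquad
N_\ell=\lceil N2^{-(2+\alpha)\ell}\rceil,\qquad L=\Big\lfloor\frac{\log_2N}{2+\alpha}\Big\rfloor .
\]
Let $I_\ell\phi=\sum_v\phi(v)\Lambda_{\ell,v}$ be the piecewise multilinear interpolant of $\phi$ on the grid $\delta_\ell\mathbb Z^{d_x}$. For a node $v$ of this grid, use one mesh of size $R_\ell$ to form
\[
S_{0,v}=\Xi_{1,1}(v),\qquad S_{\ell,v}=\Xi_{R_\ell,R_\ell}(v)-(I_{\ell-1}\Xi_{R_\ell,R_{\ell-1}})(v)\quad(\ell\ge1).
\]
Let $\bar S_{\ell,v}$ be the mean of $N_\ell$ independent copies of $S_{\ell,v}$, drawn independently for different $(\ell,v)$. Define
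\begin{equation}\label{field}
\hat U^N=\sum_{\ell=0}^L\ \sum_{v\in\delta_\ell\mathbb Z^{d_x}}\bar S_{\ell,v}\Lambda_{\ell,v}.
\end{equation}
A coefficient $\bar S_{\ell,v}$ is computed the first time it is needed, and is then stored.

\paragraph{Euler scheme.}
Write $u=(u^0,u^f,u^h)$ for a value of $\psi$. Let $\Phi(u)=(u^f/u^0,\operatorname{chol}(u^h/u^0))$ if
\[
|u|<2C_1,\qquad u^0>\frac1{2(1+d_y)},\qquad u^h>\frac{\lambda_-}2u^0I,
\]
and $\Phi(u)=0$ otherwise. If $h\equiv0$, we omit the last condition and set the second component of $\Phi$ to zero. Put $(\hat F,\hat G)=\Phi(\hat U^N)$, $t_k=kT/n$, and $\us=t_k$ for $s\in[t_k,t_{k+1})$. The approximation is
\begin{equation}\label{scheme}
\hat X^{n,N}_t=x_0+\int_0^t\hat F(\hat X^{n,N}_\us)\,ds+\int_0^t\hat G(\hat X^{n,N}_\us)\,dW_s .
\end{equation}
The algorithm returns its values at the times $t_k$.

\subsection{Standing hypotheses and main results}

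For a convex set $B\subset\R^{d_x}$ with nonempty interior and $0<r\le1$, let
\[
|\phi|_{B,r}=\sup_B|\phi|+r\sup_B|D\phi|+\frac{r^{1+\alpha}}2\sup_{\substack{x,x'\in B\\0<|x-x'|\le r}}\frac{|D\phi(x)-D\phi(x')|}{|x-x'|^\alpha},
\]
and write $|\phi|_{1+\alpha}=|\phi|_{\R^{d_x},1}$. For vectors and matrices we take the maximum over the entries. All coefficients are Borel functions, and $\alpha\in(0,1]$, $m\ge1$ and $K_0,\lambda_\pm>0$ are constants.

\begin{hypS}[Slow coefficients]\leavevmode
\begin{enumerate}
\item[(i)] $|f(\cdot,y)|_{1+\alpha}+|h(\cdot,y)|_{1+\alpha}\le K_0\jb y^m$.
\item[(ii)] Either $h\equiv0$, or $h\ge\lambda_-I$ everywhere.
\end{enumerate}
\end{hypS}

\begin{hypF}[Fast coefficients]\leavevmode
\begin{enumerate}
\item[(i)] $|a(\cdot,y)|_{1+\alpha}+|b(\cdot,y)|_{1+\alpha}\le K_0\jb y^m$.
\item[(ii)] $\lambda_-I\le a\le\lambda_+I$, and $|a(\cdot,y)-a(\cdot,y')|_{1+\alpha}\le K_0\jb y^m|y-y'|^\alpha$ for $|y-y'|\le1$.
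\item[(iii)] $b(x,y)\cdot y\le-\varrho(|y|)$ for a function $\varrho$ with $\lim_{t\to\infty}\varrho(t)=\infty$.
\end{enumerate}
\end{hypF}

We shall see that $\mu^x$ then exists and is unique, and that $F$ and $G$ are bounded and Lipschitz. The letters $K,c$ denote positive constants that depend only on the data in these hypotheses, the dimensions, $C_0,C_1,T,x_0$, and the exponents in the statement at hand.

The \emph{cost} counts evaluations of $a,b,f,h$ and $W$, uniform and Gaussian draws, memory accesses, and real operations (arithmetic, comparisons, integer part, $\exp$ and $\log$).

\begin{theorem}\label{main}
Assume $(\mathcal H_s)$ and $(\mathcal H_f)$, and let $p\ge2$. For all $n,N\ge1$, the expected cost of the MsML algorithm is at most $K(n+N)$.
\begin{enumerate}
\item[(i)] ODE case, $h\equiv0$.
\begin{enumerate}
\item[(a)] (Strong convergence.) $\big\|\sup_{t\le T}|X_t-\hat X^{n,N}_t|\big\|_{L^p}\le K(n^{-1}+N^{-1/2})$.
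\item[(b)] (Limit distribution.) If $n\to\infty$ and $n/\sqrt N\to\kappa\in[0,\infty)$, then $n(X-\hat X^{n,N})$ converges in law in $C([0,T];\R^{d_x})$ to the solution of \eqref{limODE}.
\end{enumerate}
\item[(ii)] SDE case, $h\ge\lambda_-I$.
\begin{enumerate}
\item[(a)] (Strong convergence.) $\big\|\sup_{t\le T}|X_t-\hat X^{n,N}_t|\big\|_{L^p}\le K(n^{-1/2}+N^{-1/2})$.
\item[(b)] (Limit distribution.) If $n\to\infty$ and $\sqrt{n/N}\to\kappa\in[0,\infty)$, then $\sqrt n(X-\hat X^{n,N})$ converges in law in $C([0,T];\R^{d_x})$ to the solution of \eqref{limSDE}.
\end{enumerate}
\end{enumerate}
In both cases, an error $\Delta\le1$ is reached at expected cost at most $K\Delta^{-2}$.
\end{theorem}

For the lower bounds, an \emph{algorithm} is any measurable procedure that evaluates the coefficients at adaptively chosen points and returns an estimate of $X_T$. It may use a random seed, which may include the whole path of $W$. Only evaluations of the coefficients are counted.

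\begin{theorem}\label{lower}
Let $d_x=d_y=1$, $a=2$, $f(x,y)=y$, and either $h\equiv0$ or $h\equiv1$. Consider the drifts $b(x,y)=-y+\beta(y)$ with $\beta\in C_c^\infty(0,1)$ and $|\beta|\le1$. If an algorithm makes on average at most $N\in\mathbb N$ evaluations for each such drift, then its $L^2$ error is at least $cN^{-1/2}$ for one of them.
\end{theorem}

These systems satisfy our hypotheses with common constants. Hence the order $\Delta^{-2}$ is optimal in both cases of Theorem~\ref{main}.

Next, let $\mathfrak A$ be the set of $C^\infty$ diagonal matrix fields $a(y)$ on $\R^2$ with $|a-I|\le\frac12$ and $a(y)\to I$ as $|y|\to\infty$. They are uniformly elliptic and uniformly continuous.

\begin{theorem}\label{norate}
Let $d_x=1$, $d_y=2$, $b(x,y)=-y$, $f(x,y)=\sin y_1$, and either $h\equiv0$ or $h\equiv1$. Let $\Delta_n\to0$. For each $n$, let $\cA_n$ be an algorithm whose expected number of evaluations is bounded over $a\in\mathfrak A$. Then there is a single $a\in\mathfrak A$ such that
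\[
\PP\big(|\cA_n(a)-X_T|\ge\Delta_n\big)\ge\tfrac1{16}\qquad\text{for infinitely many }n.
\]
\end{theorem}

\begin{remark}
Garc\'ia Trillos (2015) assumes two $x$-derivatives of all coefficients, more than three $y$-derivatives of $f$ and $h$ (seven for the limit law), a drift of linear growth with $b\cdot y\le-c_1|y|^2+c_2$, and a uniformly continuous $a$. Suppose in addition that $|a(x,y)-a(x,y')|\le K\jb y^m|y-y'|^{\alpha'}$ for some $\alpha'\in(0,1]$ and all $|y-y'|\le1$. Then our hypotheses hold with $\alpha=\alpha'/4$, because $|\phi|_{1+\alpha}\le K\|\phi\|_\infty^{1/4}\|\phi\|_{C^2_b}^{3/4}$ for $\alpha\le\frac12$.

Some such addition is necessary, since the systems of Theorem~\ref{norate} satisfy the hypotheses of that paper as printed. Its Theorem~2.1 must therefore be read with further regularity of the fast coefficients in $y$. This regularity is used there for the Poisson equation, in Proposition~3.14.
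\end{remark}

\begin{remark}
Theorem~\ref{main} concerns the order of the cost. The mesh parameters are chosen to shorten the proofs, the constants are very large, and we make no claim about performance at moderate accuracy. The optimality is over the whole class, and smoother subclasses may be easier. For an SDE with noncommuting noise, however, $\Delta^{-2}$ equidistant values of $W$ are in general needed even when $F$ and $G$ are known (Clark and Cameron, 1980).
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori estimates}

We often use Peetre's inequality $\jb{z'}\le\sqrt2\jb z\jb{z'-z}$.

\begin{lemma}\label{norms}
\begin{enumerate}
\item[(i)] For scalar functions, $|\phi\chi|_{B,r}\le|\phi|_{B,r}|\chi|_{B,r}$ and $|\phi|_{B,r}\le|\phi|_{1+\alpha}$.
\item[(ii)] If $\operatorname{diam}B\le r$, $v\in B$ and $u\in\R$, then $|\phi-u|_{B,r}\le|\phi(v)-u|+2r|\phi|_{1+\alpha}$.
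\item[(iii)] If $\Psi$ is $C^2_b$ on a convex set containing the range of $\phi$, then $|\Psi\circ\phi|_{1+\alpha}\le K\|\Psi\|_{C^2_b}(1+|\phi|_{1+\alpha})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]$ be the H\"older seminorm in the definition of $|\cdot|_{B,r}$. The product rule gives
\[
[D(\phi\chi)]\le[D\phi]\sup|\chi|+[D\chi]\sup|\phi|+2r^{1-\alpha}\sup|D\phi|\sup|D\chi|,
\]
and (i) follows. Part (ii) follows from the mean value theorem, and (iii) from the chain rule.
\end{proof}

Let $\tilde\cL^x=\frac12\tilde a:D^2_z+\tilde b\cdot D_z$.

\begin{lemma}\label{coeff}
We have $\tilde\cL^x(\phi\circ\sy)=\rho^2(\cL^x\phi)\circ\sy$ and $\lambda_-I\le\tilde a\le\frac12\bar\lambda I$. Moreover, $\sup_x\tilde b(x,z)\cdot z\to-\infty$ as $|z|\to\infty$, and
\begin{gather*}
|\tilde a(\cdot,z)|_{1+\alpha}\le K\jb z^{\alpha/6},\qquad |\tilde b(\cdot,z)|_{1+\alpha}\le K\jb z^{-\alpha/3},\qquad|\psi(\cdot,z)|_{1+\alpha}\le K,\\
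|\tilde a(\cdot,z)-\tilde a(\cdot,z')|_{1+\alpha}\le K\jb z^{-\alpha/3}|z-z'|^\alpha\jb{z-z'}^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The map $\sy$ is a $1$-Lipschitz diffeomorphism with $D\sy=\rho J^{-1}$, so the identity is the chain rule. Direct computation gives
\[
I\le J\le\gamma^{-1}I,\qquad|DJ|+\rho^{-1}|D^2\sy|\le K\jb z^{-1},\qquad\jb{\sy(z)}^m\le K\jb z^{\alpha/6}.
\]
As $\gamma\le\frac16$, the ellipticity and the first three bounds follow. Also $Jz=j(z)z$ with $j(z)\ge1$. Since $\tilde a$ is bounded, $\tilde b\cdot z\le j(z)\,b(x,\sy(z))\cdot\sy(z)+K$, which tends to $-\infty$.

For $|z-z'|\le1$ we have $|\sy(z)-\sy(z')|\le K\jb z^{\gamma-1}|z-z'|$. Hence
\[
|\tilde a(\cdot,z)-\tilde a(\cdot,z')|_{1+\alpha}\le K\jb z^{\alpha/6}\big(\jb z^{-1}+\jb z^{-\alpha(1-\gamma)}\big)|z-z'|^\alpha\le K\jb z^{-\alpha/3}|z-z'|^\alpha .
\]
For $|z-z'|>1$, cut the segment into $\lceil|z-z'|\rceil$ equal pieces and use Peetre's inequality.
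\end{proof}

\subsection{Parametrix estimator}

The coefficients of $\tilde\cL^x$ are bounded, and $\tilde a$ is continuous and uniformly elliptic. Its martingale problem is therefore well posed (Stroock and Varadhan, 1979, Chapter~7). Let $Z$ be the solution and $P^x_t$ its semigroup.

\begin{proposition}\label{parametrix}
The function $\pd_1^x(z,\cdot)=\E\hat\pd(x;z,\cdot)$ is a density of $P_1^x(z,\cdot)$, and for every $p\ge1$,
\begin{equation}\label{pbound}
\pd^x_1(z,z')\le K\bar\varphi_1(z'-z),\qquad\big\||\hat\pd(\cdot\,;z,z')|_{1+\alpha}\big\|_{L^p}\le K\jb z\bar\varphi_1(z'-z).
\end{equation}
One evaluation of $\hat\pd$ has expected cost at most $K$. If $C_0$ is large enough in terms of the data in the hypotheses, then for all $x,z$,
\begin{equation}\label{minor}
\pd_1^x(z,z')\ge\eta(z)\nu(z')\qquad\text{for almost every }z'.
\end{equation}
\end{proposition}

\begin{proof}
(a) \emph{Kernel bounds.} Let $t\le2$ and $\xi=(z'-z)/\sqrt t$. For $\lambda_-I\le A\le\frac12\bar\lambda I$ and $j\le2$, the function $D^j\varphi_A(\xi)$ and its first two derivatives in $A$ are bounded by $K\jb\xi^6e^{-|\xi|^2/\bar\lambda}$. Lemmas~\ref{norms}(iii) and~\ref{coeff} give
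\[
|D_z^j\pd^0_t(z,z')|_{1+\alpha}\le K\jb{z'}^{\alpha/3}t^{-(d_y+j)/2}\jb\xi^6e^{-|\xi|^2/\bar\lambda}.
\]
Now $\jb{z'}\le K\jb z\jb\xi$, and $\bar\varphi_t(z'-z)$ is a constant times $t^{-d_y/2}e^{-|\xi|^2/(2\bar\lambda)}$. In $\theta_t$, the factor $\jb z^{\alpha/3}$ is cancelled by the decay in Lemma~\ref{coeff}. Thus, with $\bar\varphi_t=\bar\varphi_t(z'-z)$,
\begin{equation}\label{kernels}
\pd_t^0(z,z')\le K\bar\varphi_t,\qquad|\pd^0_t(z,z')|_{1+\alpha}\le K\jb z\bar\varphi_t,\qquad|\theta_t(z,z')|_{1+\alpha}\le Kt^{\alpha/2-1}\bar\varphi_t .
\end{equation}

(b) \emph{The series.} We argue as in Bass and Perkins (2009). Fix $x$ and $t\le1$, and let $P^0_t,\Theta_t$ be the operators with kernels $\pd_t^0,\theta_t$. For bounded continuous $\phi$, the function $u_t=P^0_t\phi$ is smooth, with bounded derivatives away from $t=0$. It satisfies $(\tilde\cL-\partial_t)u_t=\Theta_t\phi$, and $u_t\to\phi$ boundedly and pointwise as $t\to0$. It\^o's formula for $s\mapsto u_{t+\epsilon-s}(Z_s)$ gives
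\[
P_tu_\epsilon=u_{t+\epsilon}+\int_0^tP_{t-s}\Theta_{s+\epsilon}\phi\,ds .
\]
By \eqref{kernels} we may let $\epsilon\to0$, and obtain $P_t=P^0_t+\int_0^tP_{t-s}\Theta_s\,ds$. This is an identity between finite kernels, so it also holds on bounded Borel functions. Iteration yields
\begin{equation}\label{series}
P_t=\sum_{k\ge0}\int_{s_1+\dots+s_k<t}P^0_{t-s_1-\dots-s_k}\Theta_{s_1}\cdots\Theta_{s_k}\,ds_1\cdots ds_k .
\end{equation}
Indeed, the kernel of the $k$th term is at most $K^{k+1}t^{k\alpha/2}\Gamma(1+k\alpha/2)^{-1}\bar\varphi_t$ in absolute value. The remainder obeys the corresponding bound in operator norm.

(c) \emph{The estimator.} In \eqref{phat}, the variables $(k,s_1,\dots,s_k)$ have density $\bar\pi(s_0)\prod_{i=1}^k\pi(s_i)$. Given them, the bridge points have density $\prod_{i=0}^k\bar\varphi_{s_i}(z_{i+1}-z_i)/\bar\varphi_1(z'-z)$. So $\E\hat\pd$ is the kernel of \eqref{series} at $t=1$. By \eqref{kernels} and Lemma~\ref{norms}(i), $|\hat\pd|_{1+\alpha}\le K^{k+1}\jb z\bar\varphi_1$. For every $\lambda>0$ we have $\PP(k\ge j)\le e^\lambda(\E e^{-\lambda s_1})^j$, so all exponential moments of $k$ are finite. This proves \eqref{pbound} and the cost bound.

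(d) \emph{Minorization.} By (b), the density $\pd_t$ of $P_t$ satisfies $|\pd_t-\pd^0_t|\le Kt^{\alpha/2}\bar\varphi_t$. Hence $\pd_t(z,z')\ge ct^{-d_y/2}$ when $|z-z'|\le\sqrt t$ and $t\le t_*$, for some $t_*>0$. For general $z,z'$, let $j=\lceil\max(1/t_*,9|z-z'|^2)\rceil$ and apply the Chapman--Kolmogorov equation with $j$ equal steps. Restrict the intermediate points to balls of radius $1/(3\sqrt j)$ equally spaced along the segment. This gives $\pd_1(z,z')\ge e^{-Kj}$ almost everywhere, and \eqref{minor} follows.
\end{proof}

\subsection{Ergodic average and regeneration}

Fix $C_0$ as above. Let $Q^x$ be the operator with the nonnegative kernel $\pd_1^x(z,z')-\eta(z)\nu(z')$, and put
\[
\mathfrak m^x=\sum_{k\ge0}\nu(Q^x)^k,\qquad U(x)=\int\psi(x,z)\,\mathfrak m^x(dz).
\]

\begin{proposition}\label{regen}
For each $q\ge3$ there is a constant $K_q>0$ such that $V_q(z)=K_q+\jb z^q$ satisfies, for all $x$,
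\begin{equation}\label{lyap}
Q^xV_q(z)\le V_q(z)-\jb z^{q-2}.
\end{equation}
The masses of $\mathfrak m^x$ are uniformly bounded, so we can fix $C_1\ge\sup|U|$ in terms of the data and $C_0$. The operator $\cL^x$ generates a nonexplosive diffusion with a unique invariant law $\mu^x$, and $(F,G)=\Phi(U)$.
\end{proposition}

\begin{proof}
Write $w_q=\jb\cdot^q$. Since $Z$ has bounded coefficients, Peetre's inequality gives $P_tw_{q-2}\ge cw_{q-2}$ for $t\le1$. By Lemma~\ref{coeff},
\[
\tilde\cL w_q\le qw_{q-2}(\tilde b\cdot z+K)\le-\tfrac2c\,w_{q-2}+K'.
\]
Dynkin's formula gives $P_1w_q\le w_q-2w_{q-2}+K'$. The function $K'-w_{q-2}$ is negative outside a ball, so it is at most $K_q\eta$ for some $K_q$. As $Q1=1-\eta$, we obtain \eqref{lyap}.

Summing \eqref{lyap} gives $\sum_kQ^k1\le V_3$, so $\mathfrak m(1)\le K$. By telescoping, $\mathfrak m(\eta)=\sum_k\nu Q^k(1-Q1)=1$. Therefore $\mathfrak mP_1=\mathfrak mQ+\nu=\mathfrak m$. The chain with kernel $P_1$, split by \eqref{minor}, regenerates in mean time at most $V_3(z)$ from any $z$. So $Z$ is positive Harris recurrent, with invariant law $\mathfrak m/\mathfrak m(1)$. For such a process, time averages of bounded Borel functions converge almost surely from every starting point (Meyn and Tweedie, 1993).

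In particular $\int_0^\infty\rho^2(Z_s)\,ds=\infty$. By Lemma~\ref{coeff}, the relation $Y_{\int_0^t\rho^2(Z_s)ds}=\sy(Z_t)$ defines a global solution $Y$ of the martingale problem for $\cL^x$. It is unique by localization (Stroock and Varadhan, 1979, Chapter~10). For bounded Borel $\phi$ and every starting point,
\[
\frac1t\int_0^t\phi(Y_s)\,ds\longrightarrow\frac{\mathfrak m(\rho^2\,\phi\circ\sy)}{\mathfrak m(\rho^2)}\qquad\text{almost surely}.
\]
The right side thus defines the unique invariant law $\mu^x$, and $U=U^0\,(1,F,H)$. Finally $U^0\ge\nu(\rho^2)\ge1/(1+d_y)$, so $\Phi(U)=(F,G)$.
\end{proof}

The range of $U$ lies in a fixed compact set near which the bounded function $\Phi$ is smooth. Hence, for all $x$ and $u$,
\begin{equation}\label{Phi}
\begin{gathered}
|\Phi(U(x)+u)-\Phi(U(x))|\le K|u|,\\
|\Phi(U(x)+u)-\Phi(U(x))-D\Phi(U(x))u|\le K|u|^2.
\end{gathered}
\end{equation}

\section{Convergence results for the MsML algorithm}\label{sec:conv}

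\subsection{Control of the approximated coefficients}

Let $\mathcal G_k$ be the $\sigma$-field generated by the layers $0,\dots,k$ of a mesh and by $A_1,\dots,A_k$. By Proposition~\ref{parametrix}, for bounded $\phi$,
\[
\E\Big[\sum_j(A_k\Pi_k)(i,j)\phi(z_j^k)\,\Big|\,\mathcal G_{k-1}\Big]=Q^x(\mathbf 1_{\cD_{R'}}\phi)(z_i^{k-1}).
\]
Conditioning backwards from the last layer, we get
\begin{equation}\label{mean}
\E\,\Xi_{R,R'}(x)=U_{R'}(x):=\sum_{k<R'^3}\nu(Q^x\mathbf 1_{\cD_{R'}})^k\psi(x,\cdot).
\end{equation}
This mean does not depend on $R$. The next proposition is the central estimate.

\begin{proposition}\label{mesh}
Let $r=R^{-4}$ and $\operatorname{diam}B\le r$. For all $p\ge1$ and $\beta>0$,
\[
\big\||\Xi_{R,R}|_{B,r}\big\|_{L^p}\le KR^2,\qquad\big\||\Xi_{R,R}-\Xi_{R,R'}|_{B,r}\big\|_{L^p}\le KR^{-\beta}.
\]
\end{proposition}

\begin{proof}
We may assume $p\ge4$. For $q\ge3$ put
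\[
\Upsilon_k^q=\max_i\sum_j|A_k(i,j)|_{B,r}\frac{V_q(z_j^k)}{V_q(z_i^{k-1})}.
\]

(a) We first show that
\begin{equation}\label{row}
\E\big[(\Upsilon^q_k)^p\mid\mathcal G_{k-1}\big]^{1/p}\le1-cR^{-2}+KR^{-3}.
\end{equation}
Condition on $\mathcal G_{k-1}$, and fix $i$ and a point $v\in B$. Write $z=z_i^{k-1}\in\cD_R$. The $i$th row sum is the mean of the $M$ independent, identically distributed variables
\[
\xi_j=(2R)^{d_y}\,\big|\bar\pd_{k,i,j}-\eta(z)\nu(z_j^k)\big|_{B,r}\,\frac{V_q(z_j^k)}{V_q(z)}.
\]
Write $z'=z^k_j$ and $\bar\pd=\bar\pd_{k,i,j}$. By Lemma~\ref{norms}(ii) and the sign given by \eqref{minor}, almost surely
\[
|\bar\pd-\eta(z)\nu(z')|_{B,r}\le\big(\pd_1^v(z,z')-\eta(z)\nu(z')\big)+|\bar\pd(v)-\pd_1^v(z,z')|+2r|\bar\pd|_{1+\alpha}.
\]
By \eqref{pbound}, given $z'$, the last two terms have mean at most $KR(M^{-1/2}+r)\bar\varphi_1(z'-z)$. Also $V_q(z')/V_q(z)\le K\jb{z'-z}^q$. Integrating in $z'$ and using \eqref{lyap} and \eqref{pbound}, we find
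\[
\E\xi_j\le\frac{Q^vV_q(z)}{V_q(z)}+KR^{-3}\le1-cR^{-2}+KR^{-3},\qquad\|\xi_j\|_{L^p}\le KR^{d_y+1}.
\]
By the Marcinkiewicz--Zygmund inequality, each row sum is within $KR^{d_y+1}M^{-1/2}$ of its mean in $L^p$. Taking the maximum over the rows costs a factor $M^{1/p}\le M^{1/4}$. Since $R^{d_y+1}M^{-1/4}=R^{-3}$, we obtain \eqref{row}.

(b) Expand the $k$th term of \eqref{Xi} as a sum over paths through the layers $0,\dots,k$. We have $|\psi|_{B,r}\le KV_3$, and $V_q\le K$ on layer $0$. By Lemma~\ref{norms}(i), the norms of the path contributions add up to at most $K\Upsilon^3_1\cdots\Upsilon^3_k$. Since $k<R^3$, successive conditioning in \eqref{row} gives
\[
\|\Upsilon^3_1\cdots\Upsilon^3_k\|_{L^p}\le Ke^{-ck/R^2}.
\]
Summing over $k$ proves the first bound.

(c) For the second bound we may assume $R'=R/2$. A path contributes to the difference only if $k\ge R^3/8$, or if its point in some layer $1\le j\le k$ lies outside $\cD_{R/2}$. Paths of the first kind contribute at most $KR^3e^{-cR/8}$ in $L^p$. Outside $\cD_{R/2}$ we have $V_3\le KR^{3-q}V_q$. So, for fixed $j$ and $k$, paths of the second kind contribute at most
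\[
KR^{3-q}\,\Upsilon_1^q\cdots\Upsilon_j^q\,\Upsilon^3_{j+1}\cdots\Upsilon^3_k .
\]
By \eqref{row}, this has $L^p$ norm at most $KR^{3-q}$. There are at most $R^6$ pairs $(j,k)$, and we take $q=\beta+9$.
\end{proof}

One consequence is the regularity of the effective coefficients. Results of this type are also obtained, through the Poisson equation, in R\"ockner and Xie (2021).

\begin{corollary}\label{surplus}
The norms $|U|_{1+\alpha}$, $|F|_{1+\alpha}$ and $|G|_{1+\alpha}$ are at most $K$. For all $\ell$, $v$ and $p\ge1$,
\[
\sup|U-U_{R_\ell}|\le K4^{-\ell},\qquad\|S_{\ell,v}\|_{L^p}\le K2^{-(1+3\alpha/4)\ell}.
\]
\end{corollary}

\begin{proof}
Take expectations in Proposition~\ref{mesh} and let $B$ range over all balls of diameter $R^{-4}$. This gives $|U_R-U_{R/2}|_{1+\alpha}\le KR^{8-\beta}$ for every $\beta$. Also $|U_1|_{1+\alpha}\le K$, and $U_R\to U$ pointwise by dominated convergence. Summation over powers of two proves the claims on $U$. Those on $F$ and $G$ follow from $(F,G)=\Phi(U)$.

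The variable $S_{0,v}$ is bounded. For $\ell\ge1$, put $R=R_\ell$ and $B=v+[-\delta_\ell,\delta_\ell]^{d_x}$, so that $\operatorname{diam}B\le2^{-\ell}\le r=R^{-4}$. The value $I_{\ell-1}\phi(v)$ is an average of $\phi$ over points of $B$ with barycenter $v$. Taylor's formula gives
\[
|S_{\ell,v}|\le K2^{-(1+\alpha)\ell}r^{-1-\alpha}|\Xi_{R,R}|_{B,r}+K|\Xi_{R,R}-\Xi_{R,R_{\ell-1}}|_{B,r}.
\]
For large $\beta$, the $L^p$ norm is at most $K2^{-(1+\alpha)\ell}R^{10}+K4^{-\ell}$. Finally $R_\ell^{10}\le2^{\alpha\ell/4}$.
\end{proof}

Let $E$ be the separable Banach space of continuous functions $\phi$, with values in the same space as $\psi$, such that $\phi(x)/\jb x\to0$ at infinity. Its norm is $|\phi|_*=\sup|\phi(x)|/\jb x$. Let $S^\infty_{\ell,v}$ be independent centered Gaussian vectors with the covariances of $S_{\ell,v}$, and put
\begin{equation}\label{Z}
\cZ=\sum_{\ell\ge0}\sum_v2^{(1+\alpha/2)\ell}S^\infty_{\ell,v}\Lambda_{\ell,v}.
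\end{equation}

\begin{proposition}\label{fieldprop}
Let $\cZ^N=\sqrt N(\hat U^N-U)$. For every $p\ge1$ we have $\||\cZ^N|_*\|_{L^p}\le K$. The series \eqref{Z} converges in $E$, and $\cZ^N$ converges in law to $\cZ$ in $E$.
\end{proposition}

\begin{proof}
Since $I_\ell I_{\ell-1}=I_{\ell-1}$, the means \eqref{mean} telescope to $\E\hat U^N=I_LU_{R_L}$. By Corollary~\ref{surplus},
\[
\sup|\E\hat U^N-U|\le K2^{-(1+\alpha)L}\le KN^{-(1+\alpha)/(2+\alpha)}=o(N^{-1/2}).
\]
We may assume $p\ge8d_x/\alpha$. Put $c_{\ell,v}=\sqrt N(\bar S_{\ell,v}-\E S_{\ell,v})$. The Marcinkiewicz--Zygmund inequality and Corollary~\ref{surplus} give $\|c_{\ell,v}\|_{L^p}\le K2^{-\alpha\ell/4}$. The functions $\Lambda_{\ell,v}$ form a partition of unity, and $\jb v\le2\jb x$ on their supports. So, for any set $\mathcal V$ of nodes of level $\ell$,
\begin{equation}\label{tail}
\Big\|\Big|\sum_{v\in\mathcal V}c_{\ell,v}\Lambda_{\ell,v}\Big|_*\Big\|_{L^p}
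\le2\Big\|\sup_{v\in\mathcal V}\frac{|c_{\ell,v}|}{\jb v}\Big\|_{L^p}
\le K2^{-\alpha\ell/4}\Big(\sum_{v\in\mathcal V}\jb v^{-p}\Big)^{1/p}.
\end{equation}
The last sum is at most $K2^{d_x\ell}$, so the right side is at most $K2^{-\alpha\ell/8}$. Summation over $\ell$ proves the moment bound.

Estimate \eqref{tail} also holds for the coefficients of \eqref{Z}. Hence both series are approximated in $L^p(\Omega;E)$ by finitely many terms, uniformly in $N$. On any finite set of terms, the classical central limit theorem applies, with $N/N_\ell\to2^{(2+\alpha)\ell}$.
\end{proof}

\subsection{Strong convergence}

Let $\bar X^n$ be the continuous Euler scheme with the exact coefficients. Write $W^0_t=t$, and let $\Sigma_0,\dots,\Sigma_{d_x}$ be the columns of $(F,G)$. Define $\hat\Sigma_l$ in the same way from $(\hat F,\hat G)$. Omitting $n$ and $N$, we have
\begin{equation}\label{diff}
\hat X_t-\bar X_t=\sum_{l=0}^{d_x}\int_0^t\Big[\Sigma_l(\hat X_\us)-\Sigma_l(\bar X_\us)+(\hat\Sigma_l-\Sigma_l)(\hat X_\us)\Big]dW^l_s .
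\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)(a) and (ii)(a)]
Condition on the whole field $\hat U^N$, which is independent of $W$. Since $\Phi$ is bounded, the conditional moments of $\sup_t|\hat X_t|$ are bounded by constants. By \eqref{Phi},
\[
|(\hat\Sigma_l-\Sigma_l)(x)|\le KN^{-1/2}|\cZ^N|_*\jb x .
\]
The $\Sigma_l$ are Lipschitz. The Burkholder--Davis--Gundy and Gronwall inequalities applied to \eqref{diff} give
\begin{equation}\label{cond}
\E\Big[\sup_{t\le T}|\hat X_t-\bar X_t|^p\,\Big|\,\hat U^N\Big]\le KN^{-p/2}|\cZ^N|_*^p .
\end{equation}
Take expectations and use Proposition~\ref{fieldprop}. It remains to add the classical $L^p$ bound on $\sup_t|X_t-\bar X_t|$. For Lipschitz coefficients this is $Kn^{-1/2}$, and it is $Kn^{-1}$ when $G\equiv0$.
\end{proof}

\subsection{Limit distribution}

For $\phi\in E$, let $\phi_0(x),\dots,\phi_{d_x}(x)$ be the columns of $D\Phi(U(x))\phi(x)$. Thus $\cZ_0$ is the limiting error of the drift, and $\cZ_l$ is that of the column $G_l$ for $l\ge1$. The next theorem gives parts (i)(b) and (ii)(b) of Theorem~\ref{main}.

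\begin{theorem}\label{limit}
Let $B=(B^{k,l})$ be a standard Brownian motion of dimension $d_x^2$, with $W$, $B$ and $\cZ$ independent. In the regimes of Theorem~\ref{main}, the normalized error converges in law to the solution of
\begin{equation}\label{limODE}
\zeta_t=\int_0^t\Big[DF(X_s)\zeta_s+\frac T2DF(X_s)F(X_s)-\kappa\cZ_0(X_s)\Big]ds
\end{equation}
in the ODE case, and of
\begin{equation}\label{limSDE}
\zeta_t=\sum_{l=0}^{d_x}\int_0^t\big[D\Sigma_l(X_s)\zeta_s-\kappa\cZ_l(X_s)\big]dW_s^l+\sqrt{\frac T2}\sum_{k,l=1}^{d_x}\int_0^tDG_l(X_s)G_k(X_s)\,dB_s^{k,l}
\end{equation}
in the SDE case.
\end{theorem}

\begin{proof}
Let $\upsilon_n=n$ in the ODE case and $\upsilon_n=\sqrt n$ in the SDE case. Let $\zeta^0$ be the solution of the corresponding equation with $\kappa=0$. For $C^1_b$ coefficients, $(W,\upsilon_n(X-\bar X))$ converges in law to $(W,\zeta^0)$. In the SDE case this is due to Kurtz and Protter (1991) and Jacod and Protter (1998, Section~3). In the ODE case it is the first order expansion of the Euler error, which follows from the weak convergence of $n(s-\us)$ to $T/2$.

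By Proposition~\ref{fieldprop} and Skorokhod's representation, we may assume that $\cZ^N\to\cZ$ almost surely in $E$, independently of $W$. We condition on these fields. It then suffices, by dominated convergence, to treat $\hat U^N=U+N^{-1/2}\phi^N$ with deterministic $\phi^N\to\phi$ in $E$.

Put $e^n=\sqrt N(\hat X-\bar X)$. By \eqref{diff},
\[
de^n_s=\sum_l\big[A^n_l(s)e^n_\us+r^n_l(s)\big]dW^l_s,
\]
where
\[
A^n_l(s)=\int_0^1D\Sigma_l\big(\bar X_\us+u(\hat X_\us-\bar X_\us)\big)du,\qquad r^n_l(s)=\sqrt N(\hat\Sigma_l-\Sigma_l)(\hat X_\us).
\]
By \eqref{cond}, $\sup_t|e^n_t|$ is bounded in every $L^p$, and $\hat X_\us$ and $\bar X_\us$ tend to $X_s$ in probability. Hence $A^n_l(s)\to D\Sigma_l(X_s)$ boundedly in probability. By \eqref{Phi} and uniform integrability, $r^n_l(s)\to\phi_l(X_s)$ in $L^2(ds\otimes\PP)$. Also $\|e^n_s-e^n_\us\|_{L^2}=O(n^{-1/2})$, uniformly in $s$. Let $e$ solve
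\[
de_s=\sum_l\big[D\Sigma_l(X_s)e_s+\phi_l(X_s)\big]dW^l_s,\qquad e_0=0 .
\]
Subtracting the two equations gives
\[
\E\sup_{s\le t}|e^n_s-e_s|^2\le K\int_0^t\E|e^n_s-e_s|^2ds+o(1).
\]
By Gronwall's lemma, $e^n\to e$ uniformly in $L^2$. Since $e$ is a measurable function of $W$,
\[
\upsilon_n(X-\hat X)=\upsilon_n(X-\bar X)-\upsilon_nN^{-1/2}e^n
\]
converges in law to $\zeta^0-\kappa e$. By linearity, this process solves the stated equation.
\end{proof}

\section{Efficiency analysis}\label{sec:eff}

\subsection{Cost of the algorithm}

\begin{proof}[Proof of the cost bound in Theorem~\ref{main}]
Distances in this proof are in the maximum norm. The field $\hat U^N$ is multilinear on the cells of level $L$. We keep an \emph{anchor} point, initially $x_0$, and a table of $\hat U^N$ at the nodes of level $L$ within $2\delta_L$ of it. While $\hat X_{t_k}$ stays within $\delta_L$ of the anchor, an Euler step costs $K$. Otherwise we move the anchor to $\hat X_{t_k}$ and rebuild the table from \eqref{field}. The coefficients $\bar S_{\ell,v}$ already computed are kept in a balanced search tree.

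(a) \emph{Number of nodes.} Fix $\ell$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first grid time after $\tau_i$ at which $\hat X$ is farther than $\delta_\ell$ from $\hat X_{\tau_i}$, or $T$ if there is none. Let $\mathcal N_\ell$ be the number of these exits. As $\Phi$ is bounded, the It\^o isometry gives
\[
\delta_\ell^2\,\E\mathcal N_\ell\le\E\sum_i|\hat X_{\tau_{i+1}}-\hat X_{\tau_i}|^2\le K .
\]
Every requested node of level $\ell$ lies within $3\delta_\ell$ of an Euler point. It is therefore within $4\delta_\ell$ of one of $1+\mathcal N_\ell$ points. So at most $K4^\ell$ nodes of level $\ell$ are requested on average.

(b) \emph{Cost of the samples.} A copy of $S_{\ell,v}$ uses at most $R_\ell^3M^3=R_\ell^{12d_y+51}\le2^{\alpha\ell/2}$ copies of $\hat\pd$, each at no more than $2^{d_x}+1$ values of $x$. The matrix--vector products cost less. Hence $\bar S_{\ell,v}$ has expected cost at most $KN_\ell2^{\alpha\ell/2}$.

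Until $(\ell,v)$ is first requested, the run does not use the random numbers of that node. The event that it is requested is thus independent of its cost. Since $N_\ell\le2N2^{-(2+\alpha)\ell}$ for $\ell\le L$, all samples together have expected cost at most
\[
K\sum_{\ell\le L}4^\ell\,N2^{-(2+\alpha)\ell}\,2^{\alpha\ell/2}\le KN .
\]

(c) \emph{Bookkeeping.} The table is built $1+\mathcal N_L$ times. Each time needs $K(L+1)$ operations on a tree with at most $K(L+1)(n+1)$ entries. The expected cost is at most $KN^{2/(2+\alpha)}\log^2(2+n+N)\le K(n+N)$. The Euler steps cost $Kn$.
\end{proof}

Table~\ref{tab} compares this with the costs given in Garc\'ia Trillos (2015).

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
&MsDS&EMsDS&MsML&Lower bound\\\hline
ODE case&$\Delta^{-3}$&$\Delta^{-5/2}$&$\Delta^{-2}$&$\Delta^{-2}$\\
SDE case&$\Delta^{-5}$&$\Delta^{-9/2}$&$\Delta^{-2}$&$\Delta^{-2}$\\\hline
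\end{tabular}
\caption{Order of the cost for strong error $\Delta$.}\label{tab}
\end{table}

\subsection{Lower bounds}

In Theorems~\ref{lower} and~\ref{norate}, $F$ is a constant and $X_T=x_0+TF+\sqrt h\,W_T$. We may therefore regard an algorithm as an estimator of $F$, with errors divided by $T$. The first proof uses Bakhvalov's method of random signs; see Novak (1988).

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. For $1\le j\le2N$ put $\chi_j(y)=\chi(2Ny-j+1)$ and $B_j(y)=\int_{-\infty}^y\chi_j$. For $\xi\in[-1,1]^{2N}$ take $\beta=\sum_j\xi_j\chi_j$. The invariant law $\mu$ has density proportional to $\exp(-y^2/2+\sum_j\xi_jB_j(y))$, and $|\sum_j\xi_jB_j|\le1$. As $B_j$ is nondecreasing,
\[
\partial_{\xi_j}F=\frac12\iint(y-y')\big(B_j(y)-B_j(y')\big)\mu(dy)\mu(dy')\ge\mu(y\le0)\,\mu(y\ge1)\,\frac{\int\chi}{2N}\ge\frac cN .
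\]
Now let the $\xi_j$ be independent fair signs. Let $\mathcal T$ be the $\sigma$-field generated by the seed and the observed values. Call $j$ unseen if no evaluation point lies in $\{\chi_j>0\}$. On average at least $N$ indices are unseen. Given $\mathcal T$, their signs are still independent and fair, so $\E[F\xi_j\mid\mathcal T]\ge c/N$ for each of them. By Bessel's inequality,
\[
\E\operatorname{Var}(F\mid\mathcal T)\ge N(c/N)^2=c^2/N .
\]
This bounds from below the mean square error averaged over $\xi$, and hence the error for some $\xi$.
\end{proof}

We turn to Theorem~\ref{norate}. Arbitrarily slow convergence is known for the strong approximation of SDEs from values of $W$ (Jentzen, M\"uller-Gronbach and Yaroslavtseva, 2016). Here the obstruction lies in the values of $a$. A finely layered matrix field has a homogenized limit that depends on the direction of the layers (Bensoussan, Lions and Papanicolaou, 1978), and finitely many values do not reveal that direction.

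For $a\in\mathfrak A$, write $\cL_a$, $\mu_a$ and $F(a)=\mu_a(f)$. The diffusion satisfies $Y_t=e^{-t}Y_0+\int_0^te^{s-t}\sqrt{a(Y_s)}\,d\tilde W_s$. In the stationary regime, $\sup_{t\le1}|Y_t|$ thus has all moments. By It\^o's formula and localization,
\begin{equation}\label{stat}
\mu_a(\cL_a\phi)=0\quad\text{if $\phi\in C^2$ and both $\phi$ and $\cL_a\phi$ have polynomial growth.}
\end{equation}
By Theorem~1 of Pardoux and Veretennikov (2001), the Poisson equation $\cL_a\phi_a=f-F(a)$ has a solution of polynomial growth. It is smooth by elliptic regularity. Applying \eqref{stat} to $\phi_{a'}$ gives
\begin{equation}\label{perturb}
F(a)-F(a')=-\tfrac12\int(a-a'):D^2\phi_{a'}\,d\mu_a
\end{equation}
for $a,a'\in\mathfrak A$, whenever the integrand is bounded. The next lemma is proved in the Appendix.

\begin{lemma}\label{layer}
Let $a'\in\mathfrak A$ equal $I$ on an open ball $\cO$, and let $0<\epsilon\le\frac12$. There is $\omega>0$ with the following property. For every algorithm $\cA$ with a bounded number of evaluations, there is $a\in\mathfrak A$ such that $a-a'$ is supported in $\cO$, $|a-a'|\le\epsilon$, and
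\[
\PP\big(|\cA(a)-F(a)|\ge\omega\big)\ge\tfrac14 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{norate}]
Stop $\cA_n$ once it exceeds $16$ times the bound on its expected number of evaluations. This changes its output with probability at most $\frac1{16}$. It thus suffices to obtain probability $\frac18$ when each $\cA_n$ makes a bounded number of evaluations.

Put $a_0=I$. For $j\ge1$ we make the following choices in order.
\begin{enumerate}
\item Take a unit ball $\cO_j\subset\{|y|>j\}$, disjoint from the earlier ones. Place it so far out that, for $1\le i<j$, the run of $\cA_{n_i}$ on $a_i$ evaluates a point of $\cO_j$ with probability at most $2^{-j-2}$.
\item Take $0<\epsilon_j\le2^{-j}$ with $\epsilon_j\sup_{\cO_j}(|\partial_{11}\phi_{a_i}|+|\partial_{22}\phi_{a_i}|)\le\omega_i$ for $1\le i<j$.
\item Let $\omega_j$ be given by Lemma~\ref{layer} for $(a_{j-1},\cO_j,\epsilon_j)$. Take $n_j$ larger than the earlier indices, with $\Delta_{n_j}\le T\omega_j/2$.
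\item Let $a_j$ be given by Lemma~\ref{layer} for $\cA_{n_j}$.
\end{enumerate}
The limit $a=\lim a_j$ belongs to $\mathfrak A$. By \eqref{perturb} and the second choice, $|F(a)-F(a_i)|\le\omega_i/2$. By the first choice, the runs of $\cA_{n_i}$ on $a$ and on $a_i$ coincide with probability at least $\frac78$. Therefore $\PP(|\cA_{n_i}(a)-F(a)|\ge\omega_i/2)\ge\frac18$ for all $i\ge1$.
\end{proof}

\appendix
\section{Layered perturbations}

\begin{proof}[Proof of Lemma~\ref{layer}]
(a) \emph{The perturbation.} If $\partial_{11}\phi_{a'}$ and $\partial_{22}\phi_{a'}$ both vanished on $\cO$, then $\phi_{a'}$ would be a polynomial there. By the Poisson equation, so would $\sin y_1$. Hence $w=\partial_{ii}\phi_{a'}$ is not identically zero on $\cO$ for some $i$. Changing the signs of $f$ and $\cA$ if needed, choose $\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$, $w>0$ on its support, and $\chi=1$ on a closed ball $B_0$ with center $y_0$.

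For $0<\tau\le\frac12$, choose $\varsigma\in C_c^\infty(0,1)$ with $|\varsigma|\le1$, $\int\varsigma(t)\,dt=\int t\varsigma(t)\,dt=0$, and $|\varsigma|=1$ outside a subset of $(0,1)$ of measure at most $\tau$. Four equally spaced translates of a bump, with signs $+,-,-,+$, will do. For signs $(\xi_k)_{k\in\mathbb Z}$ put $s(t)=\sum_k\xi_k\varsigma(t-k)$. For a unit vector $e$, a shift $u\in[0,1]$ and $0<r\le1$, set
\[
t(y)=e\cdot y/r+u,\qquad a(y)=a'(y)+\epsilon\chi(y)s(t(y))E_{ii},
\]
where $E_{ii}$ is the diagonal matrix unit. Then $a\in\mathfrak A$. On $\cO$ we have $e\cdot ae=1+\epsilon e_i^2\chi s\in[\frac12,\frac32]$. The constants below may depend on $a',\cO,\chi,\epsilon$, but not on $\tau,\xi,e,u,r$.

(b) \emph{A lower bound on $\mu_a(B_0)$.} By \eqref{stat}, $\mu_a(|y|^2)=\frac12\mu_a(\operatorname{tr}a)\le\frac32$. For $v(y)=e^{-\lambda|y-y_0|^2}$,
\[
\cL_av\ge v\big(\lambda^2|y-y_0|^2-3\lambda-\tfrac12\lambda|y_0|^2\big).
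\]
For a fixed large $\lambda$, this gives $\cL_av\ge v-K\mathbf 1_{B_0}$. By \eqref{stat} and Jensen's inequality, $K\mu_a(B_0)\ge\mu_a(v)\ge c$.

(c) \emph{The effect on $F$.} Let $S$ be smooth with $|S|,|S'|\le1$, and let $\vartheta\in C_c^\infty(\cO)$ be fixed. Applying \eqref{stat} to $r^2\vartheta(y)S(t(y))$ gives
\begin{equation}\label{corrector}
\int\vartheta\,S''(t(y))\,(1+\epsilon e_i^2\chi s)\,d\mu_a=O(r).
\end{equation}
The two vanishing moments of $\varsigma$ allow the choice $S''=s$. With $\vartheta=\chi w$, equations \eqref{perturb} and \eqref{corrector} give
\[
F(a)-F(a')=-\frac\epsilon2\int\chi ws\,d\mu_a=\frac{\epsilon^2e_i^2}2\int\chi^2ws^2\,d\mu_a+O(r).
\]
The function $s^2-\int\varsigma^2$ is $1$-periodic with mean zero, so it is also an admissible $S''$. With $\vartheta=\chi^2w$ and $\int\varsigma^2\ge\frac12$, equation \eqref{corrector} gives
\[
\frac32\int\chi^2ws^2\,d\mu_a\ge\frac14\int\chi^2w\,d\mu_a-Kr .
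\]
By (b), there are constants $0<c_1\le c_2$ such that, for all small $r$,
\[
c_1e_i^2-\frac{c_1}8\le F(a)-F(a')\le c_2e_i^2+\frac{c_1}8 .
\]
Put $\omega=c_1/8$ and $F_*=F(a')+c_1/2$. Define two sets of unit vectors,
\[
\mathcal E_+=\{e:e_i^2\ge3/4\},\qquad\mathcal E_-=\{e:e_i^2\le c_1/(4c_2)\}.
\]
Then $F(a)\ge F_*+\omega$ for $e\in\mathcal E_+$, and $F(a)\le F_*-\omega$ for $e\in\mathcal E_-$.

(d) \emph{The direction is hidden.} Choose one of $\mathcal E_\pm$ by a fair coin, and then $e$ uniformly in it. Take $u$ uniform and the $\xi_k$ fair, all independent of each other, of $e$ and of the seed. Suppose that $\cA$ makes at most $k_0$ evaluations.

For a given seed, consider all runs in which each evaluation at a point $y$ returns one of the matrices $a'(y)\pm\epsilon\chi(y)E_{ii}$. Together they use a set $\mathcal P$ of at most $2^{k_0}$ points, which does not depend on $\tau,\xi,e,u,r$. Let $\Omega_0$ be the event that the numbers $t(y)$, $y\in\mathcal P$, have distinct integer parts and satisfy $|s(t(y))|=1$. It does not involve $\xi$. The second condition fails with probability at most $2^{k_0}\tau$. The first fails with probability tending to zero as $r\to0$, because $e\cdot(y-y')\ne0$ almost surely for $y\ne y'$. Fix $\tau$ and $r$ so small that (c) applies and $\PP(\Omega_0)\ge\frac34$.

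Let $\cA'$ be the output of $\cA$ when each new point receives an independent fair sign. It is independent of $e$. So the rule that guesses $\mathcal E_+$ exactly when $\cA'>F_*$ is wrong with probability $\frac12$. On $\Omega_0$, conditionally on the seed, $e$ and $u$, the values $s(t(y))$, $y\in\mathcal P$, are independent fair signs. There $\cA(a)$ has the same conditional law as $\cA'$. The same rule applied to $\cA(a)$ is thus wrong with probability at least $\frac14$. By (c), a wrong guess implies $|\cA(a)-F(a)|\ge\omega$. Fubini's theorem gives a realization of $a$ with the required property.
\end{proof}

\end{document}
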